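\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Short Proof of the Tight Bounds for Repeated Balls-into-Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{repeated balls-into-bins} process, $m$ balls occupy $n$ bins, and in every round each non-empty bin sends one ball to a uniformly random bin. Los and Sauerwald showed that the maximum load is $\Theta(m/n\cdot\log n)$ for $n\le m\le\poly(n)$. We give a short, self-contained proof. For any $m\ge n$ and any initial configuration, it yields the following with high probability:
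\begin{itemize}
\item The maximum load reaches $\Omega(m/n\cdot\log n)$ within $O((m/n)^2\log^2 n)$ rounds.
\item The maximum load falls to $O(m/n\cdot\log n)$ within $O(m^2/n)$ rounds.
\item After $O(m^2/n)$ rounds, it is $O(m/n\cdot\log m)$ throughout any given interval of $\poly(m)$ rounds.
\end{itemize}
The idea is to subtract a multiple of the sum of the squared loads from the load of each bin. This offsets the effect of the empty bins on the drift, so that their number never has to be estimated.
\end{abstract}

\section{Introduction}

Balls-into-bins processes model the assignment of jobs to servers, and the basic question about them is how large the maximum load becomes. In the classical processes each ball is placed once~\cite{MU17}. In the \emph{repeated balls-into-bins (RBB)} process of Becchetti, Clementi, Natale, Pasquale and Posta~\cite{BCNPP19}, a fixed set of $m$ balls keeps moving among $n$ bins: in every round, each non-empty bin gives up one ball, which goes to a random bin.

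For $m=n$, Becchetti et al.\ showed that from any start the maximum load drops to $O(\log n)$ in $O(n)$ rounds, and stays there for polynomially many rounds. Los and Sauerwald~\cite{LS23} proved that $m/n\cdot\log n$ is the correct order for all $n\le m\le\poly(n)$, with convergence time $O(m^2/n)$. Theirs is the only proof of this result that we know of.

\medskip\noindent
\textbf{Our Results.} We give a much shorter proof of the three maximum load bounds of~\cite{LS23} for $m \geq n$. Write $\mu:=m/n$. Everything below holds for all $m\ge n\ge2$ and all initial configurations.

For the \emph{lower bound}, we show that any interval of $\lceil\log_2 n\rceil\cdot\mu^2\log n$ rounds contains a round with maximum load at least $\frac1{16}\mu\log n$, with probability at least $1-n^{-1}$ (Theorem~\ref{thm:lower}). In~\cite{LS23} the interval has length $\Theta(\mu^2\log^4n)$, the load is $0.008\,\mu\log n$, and $m\le\poly(n)$ is assumed.

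For the \emph{convergence time}, we show that the maximum load falls to at most $32\mu\log(6n)$ within $\lceil576\,m^2/n\rceil$ rounds, with probability at least $1-e^{-n/2}$ (Theorem~\ref{thm:convergence}). The load bound in~\cite{LS23} is $O(\mu\log m)$.

For \emph{stabilization}, we prove an exponential tail bound on the maximum load at each round $t\ge576\,m^2/n$. When $m\le n^k$, it gives the stabilization theorem of~\cite{LS23}: with probability at least $1-n^{-2k}$, the maximum load is $O(k\mu\log n)$ throughout $[t,t+m^2]$ (Theorem~\ref{thm:stabilization}).

These proofs need no probabilistic tools beyond Markov's inequality and optional stopping at a bounded time. For completeness, we also rederive the separate result of~\cite{LS23} on the traversal time (Proposition~\ref{pro:traversal}).

\medskip\noindent
\textbf{Intuition and Techniques.} If a fraction $f$ of the bins is empty, the load of a non-empty bin has drift $-f$. The difficulty is that $f$ is random and can be zero for many rounds. Most of the work in~\cite{LS23} goes into showing that $f$ has order $1/\mu$ on average over long intervals. For the upper bound, this takes a coupling with an idealized process, hitting time and return estimates for random walks, and the method of bounded differences. An exponential potential is then followed through its excursions. For the lower bound, it takes a martingale concentration inequality, which is then combined with a lower bound for the one-choice process.

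We avoid all of these steps by using two properties of the quadratic potential $\Upsilon=\sum_jx_j^2$.
\begin{itemize}
\item The drift of $\Upsilon/(2m)$ is $-f+\Theta((1-f)/\mu)$. Hence the \emph{corrected load} $x_i-\Upsilon/(4m)$ of a non-empty bin has drift $-f/2-\Theta((1-f)/\mu)$. This is $-\Omega(1/\mu)$ in \emph{every} configuration.
\item Since $\Upsilon\le m\cdot\max_jx_j$, the correction is at most a quarter of the maximum load. So it suffices to bound the corrected loads.
\end{itemize}
The exponential potential of the corrected loads then satisfies a one-round drop inequality, from which both upper bounds follow directly. For the lower bound, we subtract a larger multiple of $\Upsilon$ from a smoothed maximum. The result gains $\Omega(1/\mu)$ per round until some load is large. In both arguments we reveal the moving balls one at a time.

\medskip\noindent
\textbf{Further Related Work.} Both the quadratic and the exponential potential appear in~\cite{LS23}. There, following an idea of Los, Sauerwald and Sylvester~\cite{LSS22}, the drift of $\Upsilon$ is bounded from above in terms of $f$, and this is used for the lower bound. What we add is the use of the reverse estimate for the upper bound, and the merging of the two potentials into one.

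The remaining ingredients are standard. Exponential potentials go back at least to Hajek's drift analysis~\cite{H82}, and were applied to allocation processes by Peres, Talwar and Wieder~\cite{PTW15}. Adding a \emph{corrector} to remove a fluctuating drift is a known device in the Lyapunov function method; see Popov~\cite{P26} for a recent use in open Jackson networks. For $m=O(n)$, exponential moments of single loads were bounded by Cancrini and Posta~\cite{CP20} for RBB, and by Hermon and Salez~\cite{HS20} for the related mean-field zero-range process. Both works first show that many bins become empty.

\medskip\noindent
\textbf{Organization.} Section~\ref{sec:notation} splits a round into steps and records how each step changes $\Upsilon$. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds, and can be read in either order. Section~\ref{sec:traversal} treats the traversal time, and Section~\ref{sec:conclusions} concludes.

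\section{Notation and Definitions}\label{sec:notation}

Throughout, $m\ge n\ge2$, $\mu:=m/n\ge1$, and $\log$ is the natural logarithm. The load vector after round $t$ is $x^t$, where $x^0$ is arbitrary, and $\F^t$ is the history up to that point. The vector $x^t$ has $\kappa^t$ non-empty bins, and $f^t:=1-\kappa^t/n$ is its fraction of empty bins. We perform a round as a sequence of \emph{steps}.

\begin{framed}
\noindent\underline{Round $t+1$ of the RBB process:}
\begin{itemize}
\item One \emph{removal}: take one ball out of each of the $\kappa^t$ non-empty bins.
\item Then $\kappa^t$ \emph{throws}: one after the other, put each of these balls into an independent, uniformly random bin.
\end{itemize}
\end{framed}

For a load vector $x$, possibly in the middle of a round, let
\[
M(x):=\max_{i\in[n]}x_i\qquad\text{and}\qquad\Upsilon(x):=\sum_{i=1}^nx_i^2 .
\]
We write $M^t:=M(x^t)$, and likewise for other functions of the load vector. The change of a function in one step is denoted by $\Delta$. The bins never hold more than $m$ balls, so
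\begin{equation}\label{eq:size}
\Upsilon(x)\le m\cdot M(x).
\end{equation}
A removal from a vector $x$ with $\kappa$ non-empty bins gives
\begin{equation}\label{eq:removal}
\Delta\Upsilon=-\sum_{i\colon x_i>0}(2x_i-1)=-(2m-\kappa).
\end{equation}
A throw into a vector $x$ holding $s\le m-1$ balls picks a uniform bin $J$, and gives
\begin{equation}\label{eq:throw}
\Delta\Upsilon=2x_J+1\le2m,\qquad \E[\Delta\Upsilon\mid x]=\frac{2s}{n}+1\le2\mu+1 .
\end{equation}
Note that this expectation depends on $x$ only through $s$.

\section{Lower Bound on the Maximum Load}\label{sec:lower}

In this section we show that the maximum load quickly reaches
\[
L:=\frac1{16}\,\mu\log n .
\]

\subsection{A Corrected Smooth Maximum}

Let $\beta:=8/\mu$ and $c:=\frac1{2m}\big(1+\frac2\mu\big)$, and define
\[
S(x):=\frac1\beta\log\Big(\frac1n\sum_{i=1}^ne^{\beta x_i}\Big),\qquad W(x):=S(x)-c\,\Upsilon(x).
\]
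We have $0\le S\le M$ and $cm\le\frac32$, so \eqref{eq:size} gives
\begin{equation}\label{eq:range}
-\tfrac32M(x)\le W(x)\le M(x).
\end{equation}
The value of $c$ is chosen so that removals increase $W$, while throws do not decrease it on average.

\begin{lem}\label{lem:steps}
Assume that $\log n\ge16$.
\begin{enumerate}
\item[(i)] Every removal has $\Delta W\ge\frac1{2\mu}$.
\item[(ii)] Every throw into a vector $x$ with $M(x)<L$ has $\E[\Delta W\mid x]\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each load falls by at most $1$, so $\Delta S\ge-1$. By \eqref{eq:removal} and $\kappa\le n$,
\[
\Delta W\ge-1+c\,(2m-n)=-1+\Big(1+\frac2\mu\Big)\Big(1-\frac1{2\mu}\Big)=\frac3{2\mu}-\frac1{\mu^2}\ge\frac1{2\mu}.
\]

(ii) Let $p_i:=e^{\beta x_i}/\sum_je^{\beta x_j}$. Then $\sum_ip_i=1$ and $p_i\le e^{\beta L}/n=n^{-1/2}\le e^{-8}$, so $\sum_ip_i^2\le e^{-8}$. Let $b:=\beta+\beta^2/2=\beta(1+4/\mu)$, and note that $b\le e^\beta-1$ and $b\le5\beta$. A throw into bin $i$ gives
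\[
\Delta S=\frac1\beta\log\big(1+(e^\beta-1)p_i\big)\ge\frac1\beta\log(1+bp_i)\ge\frac b\beta\, p_i-\frac{b^2}{2\beta}\,p_i^2,
\]
using $\log(1+u)\ge u-u^2/2$ for $u\ge0$. Since $b^2/(2\beta)\le100/\mu$, averaging over $i$ yields
\[
\E[\Delta S\mid x]\ge\frac1n\Big(1+\frac4\mu-\frac{100e^{-8}}{\mu}\Big)\ge\frac1n\Big(1+\frac7{2\mu}\Big).
\]
On the other hand, by \eqref{eq:throw},
\[
c\cdot\E[\Delta\Upsilon\mid x]\le c\,(2\mu+1)=\frac1n\Big(1+\frac2\mu\Big)\Big(1+\frac1{2\mu}\Big)\le\frac1n\Big(1+\frac7{2\mu}\Big).\qedhere
\]
\end{proof}

\subsection{Time to Reach a High Load}

While all loads are below $L$, the function $W$ is confined to an interval of length $O(L)$. As it gains $1/(2\mu)$ per round, this can last only $O(\mu L)$ rounds on average.

\begin{thm}[Lower Bound]\label{thm:lower}
For any $m\ge n$, any round $t_0\ge0$ and any integer $\ell\ge1$,
\[
\Prob\Big[M^t\ge\tfrac1{16}\,\mu\log n\ \text{ for some }t\in[t_0,\,t_0+\ell\cdot\mu^2\log n]\Big]\ge1-2^{-\ell}.
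\]
\end{thm}

\begin{proof}
Let $\tau:=\min\{t\ge0\colon M^t\ge L\}$. We claim that $\E[\tau]\le7\mu L$ for every $x^0$. We may assume $M^0<L$. Since $M^0\ge\mu$, this forces $\log n>16$ and $L>1$.

Fix an integer $T\ge1$. Run the process step by step, and stop as soon as some load is at least $L$ or round $T$ is complete. Only a throw can raise a load, and loads do not fall during the rest of that round. So the number of removals performed is exactly $\min\{\tau,T\}$.

By Lemma~\ref{lem:steps}, the quantity $W-\frac1{2\mu}\cdot(\text{number of removals so far})$ is a submartingale until we stop, which takes at most $T(n+1)$ steps. By \eqref{eq:range}, $W$ starts at $-\frac32L$ or more, and ends at $L+1\le2L$ or less. Optional stopping gives
\[
\frac1{2\mu}\cdot\E[\min\{\tau,T\}]\le2L+\frac32L ,
\]
and the claim follows as $T\to\infty$.

As $7\mu L<\frac12\mu^2\log n$, Markov's inequality gives $\Prob[\tau>\lfloor\mu^2\log n\rfloor]\le\frac12$ for every $x^0$. By the Markov property, we can apply this to $\ell$ consecutive intervals of length $\lfloor\mu^2\log n\rfloor$, starting at $t_0$.
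\end{proof}

Taking $\ell=\lceil\log_2n\rceil$ gives probability at least $1-n^{-1}$. This contains the bound of~\cite[Section~3.3]{LS23}, which asks for load $0.008\,\mu\log n$ in an interval of length at least $0.06\,\mu^2\log^4n$. Indeed, for $\log n\le125$ that load is at most the average $\mu$, and for larger $n$ our interval is the shorter one.

\section{Upper Bounds on the Maximum Load and Convergence Time}\label{sec:upper}

In this section we show that the corrected loads always drift downwards, turn this into a drop inequality for an exponential potential, and deduce the two upper bounds.

\subsection{Corrected Loads}

The \emph{corrected load} of bin $i$ is
\[
Y_i(x):=x_i-\frac{\Upsilon(x)}{4m}.
\]

\begin{lem}\label{lem:drift}
For any bin $i\in[n]$ and any round $t\ge0$,
\[
\E\big[Y_i^{t+1}-Y_i^t\,\big|\,\F^t\big]\le\one_{x_i^t=0}-\frac{3f^t}8-\frac1{8\mu}.
\]
\end{lem}

\begin{proof}
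Write $\kappa=\kappa^t$ and $f=f^t$. The expected change of $x_i$ is $-\one_{x_i^t>0}+\kappa/n=\one_{x_i^t=0}-f$. By \eqref{eq:removal} and \eqref{eq:throw}, the expected change of $\Upsilon$ is
\[
-(2m-\kappa)+\sum_{s=m-\kappa}^{m-1}\Big(\frac{2s}n+1\Big)=-2mf+\kappa\Big(2-\frac{\kappa+1}n\Big)\ge-2mf+\frac\kappa2,
\]
where we used $\kappa\le n$ and $n\ge2$. Since $\kappa/m=(1-f)/\mu$ and $\mu\ge1$, the expected change of $Y_i$ is at most
\[
\one_{x_i^t=0}-f+\frac f2-\frac{1-f}{8\mu}\le\one_{x_i^t=0}-\frac{3f}8-\frac1{8\mu}.\qedhere
\]
\end{proof}

\subsection{Exponential Potential}

Let $\alpha:=\frac1{24\mu}$ and define
\[
\Psi(x):=\sum_{i=1}^ne^{\alpha Y_i(x)} .
\]
By \eqref{eq:size}, a fullest bin has $Y_i\ge\frac34M$. Also, every bin has $Y_i\le m$. Hence
\begin{equation}\label{eq:psi}
M\le32\mu\log\Psi\qquad\text{and}\qquad\Psi\le ne^{\alpha m}=ne^{n/24}.
\end{equation}

\begin{lem}\label{lem:drop}
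For any round $t\ge0$,
\[
\E\big[\Psi^{t+1}\,\big|\,\F^t\big]\le e^{-\alpha^2}\cdot\max\{\Psi^t,6n\}.
\]
\end{lem}

\begin{proof}
Condition on $\F^t$, write $\kappa=\kappa^t$ and $f=f^t$, and fix a bin $i$. The removal changes $Y_i$ by a fixed amount $d_0$. The $r$-th throw, into bin $J$, changes it by
\[
D_r=\one_{J=i}-\frac{\Delta\Upsilon}{4m}.
\]
By \eqref{eq:throw}, the mean $d_r$ of $D_r$ given the earlier steps depends only on the number $m-\kappa+r-1$ of balls in the bins. So $d_r$ is also fixed, and $\sum_{r=0}^\kappa d_r$ is the drift bounded in Lemma~\ref{lem:drift}.

Both $\one_{J=i}$ and $\Delta\Upsilon/(4m)$ lie in $[0,1]$. Thus $|D_r|\le1$, and $D_r^2$ is at most their sum, whose conditional mean is at most $\frac1n+\frac{2\mu+1}{4m}\le\frac2n$. Using $e^z\le1+z+z^2$ for $|z|\le1$,
\[
\E\big[e^{\alpha D_r}\,\big|\,\text{earlier steps}\big]\le1+\alpha d_r+\frac{2\alpha^2}n\le\exp\Big(\alpha d_r+\frac{2\alpha^2}n\Big).
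\]
We apply this to the $\kappa\le n$ throws in turn. By Lemma~\ref{lem:drift} and $\frac1{8\mu}=3\alpha$,
\[
\E\big[e^{\alpha(Y_i^{t+1}-Y_i^t)}\,\big|\,\F^t\big]\le\exp\Big(\alpha\sum_{r=0}^\kappa d_r+2\alpha^2\Big)\le\exp\Big(\alpha\one_{x_i^t=0}-\frac{3\alpha f}8-\alpha^2\Big).
\]
Now multiply by $e^{\alpha Y_i^t}$ and sum over $i$. Each of the $fn$ empty bins has $e^{\alpha Y_i^t}\le1$, so its extra factor $e^\alpha\le1+2\alpha$ adds at most $2\alpha$. Therefore
\[
\E\big[\Psi^{t+1}\,\big|\,\F^t\big]\le e^{-\alpha^2-3\alpha f/8}\big(\Psi^t+2\alpha fn\big)\le e^{-\alpha^2-3\alpha f/8}\Big(1+\frac{\alpha f}3\Big)\max\{\Psi^t,6n\}.
\]
The lemma follows since $1+\alpha f/3\le e^{3\alpha f/8}$.
\end{proof}

\subsection{Convergence and Stabilization}

Both theorems use the following consequence of \eqref{eq:psi}. For any $t\ge n/\alpha^2=576\,m^2/n$,
\begin{equation}\label{eq:forget}
e^{-\alpha^2t}\cdot\Psi^0\le e^{-n}\cdot ne^{n/24}\le ne^{-n/2}.
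\end{equation}

\begin{thm}[Convergence]\label{thm:convergence}
Let $m\ge n$ and $T:=\lceil576\,m^2/n\rceil$. For any round $t_0\ge0$,
\[
\Prob\big[M^t\le32\mu\log(6n)\ \text{ for some }t\in[t_0,t_0+T]\big]\ge1-e^{-n/2}.
\]
\end{thm}

\begin{proof}
As $x^0$ is arbitrary, we may take $t_0=0$. Let $\mathcal A^t$ be the event that $\Psi^0,\dots,\Psi^t$ all exceed $6n$. By Lemma~\ref{lem:drop},
\[
\E[\Psi^{t+1}\one_{\mathcal A^{t+1}}]\le\E[\Psi^{t+1}\one_{\mathcal A^t}]\le e^{-\alpha^2}\cdot\E[\Psi^t\one_{\mathcal A^t}].
\]
Iterating and using \eqref{eq:forget}, we get $6n\cdot\Prob[\mathcal A^T]\le\E[\Psi^T\one_{\mathcal A^T}]\le ne^{-n/2}$. Outside $\mathcal A^T$, some $t\le T$ has $\Psi^t\le6n$, and then $M^t\le32\mu\log(6n)$ by \eqref{eq:psi}.
\end{proof}

\begin{thm}[Stabilization]\label{thm:stabilization}
For any $m\ge n$, any round $t\ge576\,m^2/n$ and any $z\ge0$,
\[
\Prob\big[M^t>32\mu\,(13\log m+z)\big]\le e^{-z}.
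\]
In particular, if $m\le n^k$ for some $k\ge1$, then
\[
\Prob\big[M^s\le576k\cdot\mu\log n\ \text{ for all }s\in[t,t+m^2]\big]\ge1-n^{-2k}.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:drop}, $\E[\Psi^{s+1}]\le e^{-\alpha^2}(\E[\Psi^s]+6n)$ for all $s\ge0$. Iterating, and using \eqref{eq:forget} and $m\ge n\ge2$,
\[
\E[\Psi^t]\le e^{-\alpha^2t}\cdot\Psi^0+\frac{6n}{e^{\alpha^2}-1}\le\frac{7n}{\alpha^2}=\frac{4032\,m^2}n\le m^{13}.
\]
Markov's inequality gives $\Prob[\Psi^t>m^{13}e^z]\le e^{-z}$, and the first claim follows from \eqref{eq:psi}. For the second, take $z=5k\log n$ and a union bound over the $m^2+1\le n^{3k}$ rounds.
\end{proof}

\section{Traversal Time}\label{sec:traversal}

This section is independent of the previous two. Each bin is now a FIFO queue, and a ball has \emph{traversed} the bins once it has visited all of them. As in~\cite[Section~5]{LS23}, we combine the coupon collector problem with a bound on the total waiting time. We add up the waiting time throw by throw.

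\begin{pro}\label{pro:traversal}
Let $m\ge n$. With probability at least $1-m^{-2}$, all balls traverse the bins within $28m\log m$ rounds. If simultaneous arrivals at a bin are ordered uniformly at random, then any fixed ball needs at least $\frac1{16}m\log n$ rounds, with probability $1-o(1)$ as $n\to\infty$.
\end{pro}

\begin{proof}
Fix a ball. Its destinations are independent and uniform, and its first throw occurs by round $m$. Let $Q_r\in[m]$ be its position in the queue at the end of the round of its $r$-th throw. Its next throw comes exactly $Q_r$ rounds later. Let $H_N:=Q_1+\dots+Q_N$.

Given the earlier rounds, each of the other $m-1$ balls ends that round in the same bin with probability $1/n$. Under random ordering, it is then ahead with probability at least $1/2$. So the conditional mean of $Q_r$ is at most $1+(m-1)/n\le2\mu$, and under random ordering it is at least $1+(m-1)/(2n)\ge\mu/2$. Using $e^z\le1+2z$ and $e^{-z}\le1-z/2$ on $[0,1]$, we obtain respectively
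\[
\E\big[e^{H_N/m}\big]\le e^{4N/n}\qquad\text{and}\qquad\E\big[e^{-H_N/m}\big]\le e^{-N/(4n)}.
\]

For the upper bound, let $N:=\lceil5n\log m\rceil$. The first $N$ throws miss some bin with probability at most $ne^{-N/n}\le m^{-4}$. By Markov's inequality, $\Prob[H_{N-1}>24m\log m]\le m^{20-24}$. If neither event occurs, the ball finishes by round $m+H_{N-1}\le28m\log m$. A union bound over the balls gives failure probability at most $2m^{-3}\le m^{-2}$.

For the lower bound, let $N:=\lfloor\frac12n\log n\rfloor$. Collecting $n-1$ given coupons out of $n$ takes $(1+o(1))\,n\log n$ draws with probability $1-o(1)$~\cite{MU17}. In that case the ball needs more than $N$ throws, and hence more than $H_N$ rounds. By Markov's inequality, $\Prob[H_N\le\frac1{16}m\log n]\le n^{1/16}e^{-N/(4n)}=o(1)$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

After a correction by the quadratic potential, the upper and the lower bound on the maximum load of the RBB process each follow from a drift estimate for a single round. We have not optimized the constants, and the argument as given does not identify the leading constant of the maximum load. It would also be interesting to find a corrector for the RBB process on graphs, an extension proposed in~\cite{BCNPP19,LS23}. There the drift of a bin depends on the empty bins in its own neighborhood, so a single global correction is unlikely to suffice.

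\end{document}
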